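\documentclass{amsart}
\usepackage{amssymb, enumitem}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\se}{\mathsf{e}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Proofitem}[1]{\smallskip \textbf{#1:}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

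\begin{document}
\title[Finite degree and finite generation on three elements]{Finite degree and
finite generation of clones are $\Sigma_2$-complete on three elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moore proved that it is undecidable whether the clone of a finite algebra has
finite degree, using algebras of unbounded size. We prove that the problem is
$\Sigma_2$-complete on every fixed domain with at least three elements. On the
same domains it is $\Sigma_2$-complete to decide whether the polymorphism clone
of a relation is finitely generated, and $\Pi_1$-complete to decide whether
given operations generate it. On four or more elements all of this holds for
idempotent clones. These results answer questions of Moore and McKenzie.
\end{abstract}

\subjclass[2020]{08A40; 03D35}
\keywords{undecidable; clones; finite degree; finitely related; finitely
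generated; arithmetical hierarchy}
\maketitle

\section{Introduction} \label{sec:intro}
A clone on a finite set $A$ may admit two kinds of finite description. It is
\emph{finitely generated} if it is the least clone $\Clo(\cl{F})$ containing
some finite set $\cl{F}$ of operations. It has \emph{finite degree}, or is
\emph{finitely related}, if it is the clone $\Pol(\cl{R})$ of all operations
preserving some finite set $\cl{R}$ of relations. Neither property implies the
other. This leads to three decision problems, which we consider for a
\emph{fixed} set $A$. The first is the \emph{Finite Degree Problem}:
\begin{itemize}[leftmargin=6em]
  \item[\texttt{Input:}] a finite set $\cl{F}$ of operations on $A$
  \item[\texttt{Output:}] whether $\Clo(\cl{F})$ has finite degree.
\end{itemize}
The second is the \emph{Finite Generation Problem}:
\begin{itemize}[leftmargin=6em]
  \item[\texttt{Input:}] a finite set $\cl{R}$ of relations on $A$
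  \item[\texttt{Output:}] whether $\Pol(\cl{R})$ is finitely generated.
\end{itemize}
The third is the \emph{Equality Problem}: given both $\cl{F}$ and $\cl{R}$,
decide whether $\Clo(\cl{F}) = \Pol(\cl{R})$. We show that whenever $|A|\geq 3$
the first two problems are $\Sigma_2$-complete and the third is
$\Pi_1$-complete (Theorem~\ref{thm:main}). In particular, an oracle for the
halting problem does not suffice to solve the first two. The bound on $|A|$ is
best possible, since Post's classification~\cite{Post} makes all three problems
decidable on two elements.

The closest earlier result is due to Moore~\cite{Moore}. He associates with each
Minsky machine an algebra which has finite degree exactly when the machine
halts, so the Finite Degree Problem is $\Sigma_1$-hard when $A$ is part of the
input. His algebras have five elements for each state of the machine, and they
are not idempotent. Moore poses the Finite Generation Problem
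in~\cite[Section~9]{Moore} and conjectures that it is undecidable; the
conjecture is also recorded in~\cite{Brady}. McKenzie~\cite{McKenzieProblems}
asks whether finite degree is decidable for idempotent algebras. We confirm
Moore's conjecture, and we answer McKenzie's question negatively on every domain
with at least four elements (Corollary~\ref{cor:idempotent}).

There are positive results under structural hypotheses. In a congruence modular
variety, a finite algebra has finite degree if and only if it has a cube
term~\cite{AMM, Barto}, and this condition is decidable~\cite{KazdaZhuk}. Like
Moore's clones, ours contain a semilattice operation and so lie on the
congruence meet-semidistributive side.

Encoding machines in finite algebras goes back to McKenzie~\cite{McKenzie}. Our
encoding passes through Horn theories and does not use the algebras
of~\cite{McKenzie, Moore}. Running a counter machine along a path in a
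relational structure is a technique from the study of Datalog
boundedness~\cite{GMSV}. A related theorem of Rydval~\cite{Rydval} says that it
is undecidable whether a Datalog program solves a finite-domain constraint
satisfaction problem; here we need control of all the predicates of a program
at once. We also use the filtration method of Fischer and
Ladner~\cite{FischerLadner} and the interpolation argument of Baker and
Pixley~\cite{BakerPixley}. Both are carried out in full below.

Sections~\ref{sec:machines} and~\ref{sec:background} contain the preliminaries.
Section~\ref{sec:encoding} turns a machine into a family of Horn theories, and
Section~\ref{sec:bounded} determines which of them are residually bounded. The
next three sections do not involve machines. Section~\ref{sec:typed} converts
Horn theories into typed clones, and Sections~\ref{sec:tools}
and~\ref{sec:simulation} convert typed clones into ordinary clones on $A$. The
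main theorem and the remaining open questions are in
Section~\ref{sec:conclusion}.

\section{Minsky machines} \label{sec:machines}
A \emph{Minsky machine} $\M$ has registers $1,\dots,p$ holding elements of
$\NN=\{0,1,\dots\}$, a finite set of states, an initial state $q_0$, and a
\emph{signal state} $q_*$. Each state $q$ has exactly one instruction, of one of
two kinds:
\begin{itemize}
  \item $(q,i,q')$: add one to register $i$ and go to $q'$;
  \item $(q,i,q',q'')$: if register $i$ is zero go to $q'$, and otherwise
    subtract one from it and go to $q''$.
\end{itemize}
Our machines start with all registers zero and run forever. Define
\[
  W(\M) = \{ m\in \NN \mid \M \text{ is in state $q_*$ after $m$ steps} \}.
\]
We call $\M$ \emph{sparse} if $W(\M)$ contains no infinite arithmetic
progression.

\begin{lem} \label{lem:machines}
From an index of a computably enumerable set $U$ one can compute a sparse
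machine $\M$ with $|W(\M)| = |U|$.
\end{lem}
\begin{proof}
Minsky machines can simulate any algorithm~\cite{Minsky}. Let $\M$ enumerate
$U$. When the $n$-th new element appears, $\M$ idles for at least $n$ steps,
passes once through $q_*$, and resumes. If $W(\M)$ is infinite then its gaps
tend to infinity.
\end{proof}

The set of indices of finite computably enumerable sets is $\Sigma_2$-complete,
and the set of indices of the empty set is $\Pi_1$-complete~\cite{Soare}. All
our hardness results are many-one reductions from these two sets.

\section{Algebraic background and notation} \label{sec:background}
Throughout, $A$ is a finite set containing three distinct elements $0,1,\bot$,
and $[n]=\{1,\dots,n\}$. We refer to elements of $A^n$ as \emph{points} and to
elements of $[n]$ as \emph{variables}. For $Y\subseteq[n]$, the point $\one_Y$
is $1$ on $Y$ and $0$ elsewhere. For $v\in[n]$, the point $\bot_v$ is $\bot$ at
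$v$ and $0$ elsewhere. The \emph{support} of a map $f$ is
$\supp f=\{x\mid f(x)\neq\bot\}$.

\subsection{Interpolation}
An operation $f$ is \emph{$d$-interpolable} in a set $\cl{K}$ of operations if,
on each set of at most $d$ points, $f$ agrees with some member of $\cl{K}$ of
the same arity. We call $\cl{K}$ \emph{$d$-local} if it contains every operation
which is $d$-interpolable in it. The union of a $d$-local set and a $d'$-local
set is $(d+d')$-local, because witnesses of non-membership can be combined.

The \emph{degree} $\deg(\cl{C})$ of a clone is the least $d$ such that
$\cl{C}=\Pol(\cl{R})$ for a set $\cl{R}$ of relations of arity at most $d$, or
$\infty$ if there is no such $d$. An operation preserves all $d$-ary invariant
relations of $\cl{C}$ exactly when it is $d$-interpolable in $\cl{C}$. Hence
$\deg(\cl{C})\leq d$ if and only if $\cl{C}$ is $d$-local.

\begin{defn} \label{defn:test}
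Let $o\in V\subseteq[n]$ and let $\sim$ be an equivalence relation on $V$. The
\emph{test} given by $(V,\sim,o)$ is the operation
\[
  f(x)=\begin{cases}
    x(o) & \text{if $\bot\notin x(V)$ and $x$ is constant on each $\sim$-class},\\
    \bot & \text{otherwise}.
  \end{cases}
\]
A test in which $\sim$ has only one class is a \emph{meet}.
\end{defn}

The meets form the clone generated by the flat semilattice operation, defined by
$x\wedge x=x$ and $x\wedge y=\bot$ for $x\neq y$. A test determines $V$, $\sim$,
and the class of $o$. Indeed, $v\in V$ if and only if $f(\bot_v)=\bot$, and
$f(\one_Y)\neq\bot$ if and only if $Y\cap V$ is a union of classes.

\begin{lem} \label{lem:tests}
The following hold.
\begin{enumerate}
  \item On any finite set containing $0$ and $1$, the set of projections is
    $3$-local.
  \item The set of tests and the set of meets are both $|A|$-local.
\end{enumerate}
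\end{lem}
\begin{proof}
\Proofitem{(1)}
Let $f$ be $3$-interpolable and put $E_x=\{v\mid x(v)=f(x)\}$. Any three of
these sets have a common element, and $E_{\one_Y}$ is $Y$ or its complement.
Choose $E_x$ of least size. If it were the disjoint union of non-empty sets $Y$
and $Y'$, then $E_{\one_Y}$ and $E_{\one_{Y'}}$ would be the complements of $Y$
and $Y'$, and these three sets would not meet. So $E_x=\{v\}$ for some $v$, and
$v$ lies in every $E_y$.

\Proofitem{(2)}
Let $f$ be $|A|$-interpolable by tests and put $V=\{v\mid f(\bot_v)=\bot\}$.
Interpolating at $\bot_v$ and at most two further points shows that $f(x)=\bot$
when $\bot\in x(V)$, and that $f$ does not depend on the variables outside $V$.
The family $\{Y\mid f(\one_Y)\neq\bot\}$ contains $\emptyset$ and is closed
under complement and intersection, again by $3$-interpolation. It therefore
consists of the unions of classes of an equivalence relation $\sim$ on $[n]$.
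Variables outside $V$ form singleton classes.

Let $x\in(A\setminus\{\bot\})^n$. Interpolating at $x$ and the indicators of its
level sets shows that $f(x)\neq\bot$ if and only if $x$ is constant on the
classes. On such points $f$ is an operation on $A\setminus\{\bot\}$ with one
variable for each class, and it is a projection by (1). The class it selects
lies in $V$, so $f$ is a test.

Suppose finally that $f$ is $|A|$-interpolable by meets. Then $f(\one_Y)=\bot$
whenever $Y$ separates two variables $u,v\in V$, by interpolation at $\bot_u$,
$\bot_v$, and $\one_Y$. Thus $V$ is a single class.
\end{proof}

\subsection{Horn theories}
Let $\sigma$ be a finite relational signature. All $\sigma$-structures will be
finite. An \emph{atom} over a structure is an expression $Q(a_1,\dots,a_s)$,
where $Q\in\sigma$ and the $a_i$ are elements; it may be true or false. A
structure is \emph{full} if all atoms over it are true.

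A \emph{rule} is a universally quantified implication
$\beta_1,\dots,\beta_k\to\gamma$ between atomic formulas, with $k\geq1$ and
without equality. Its head $\gamma$ may contain variables which are not in its
body. A \emph{theory} is a set of rules. Given a theory $\Pi$ and a structure
$\GG$, let $\Pi(\GG)$ be the least model of $\Pi$ obtained from $\GG$ by making
further atoms true. Any homomorphism from $\GG$ to a model of $\Pi$ is also a
homomorphism from $\Pi(\GG)$.

\begin{defn}
A theory $\Pi$ is \emph{$b$-bounded} if, for every model $\GG$ of $\Pi$ and every
atom $\gamma$ false in $\GG$, there is a homomorphism $h$ from $\GG$ to a model
of $\Pi$ with at most $b$ elements in which $h(\gamma)$ is false. It is
\emph{residually bounded} if it is $b$-bounded for some $b$.
\end{defn}

\subsection{Typed clones}
Let $\cl{T}$ and $J$ be non-empty finite sets, whose elements we call
\emph{types} and \emph{tracks}. A \emph{typed operation} $t$ consists of a
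\emph{profile} $(P_1,\dots,P_n;P)$ of types, with $n\geq1$, and an $n$-ary
operation $t_j$ on $A$ for each $j\in J$. We say that variable $v$ has type
$P_v$ and that $t$ has output type $P$. Typed operations are composed track by
track, provided that the types match. A \emph{typed meet} has the same meet on
every track, and each of its essential variables has the output type. Typed
projections are a special case.

A \emph{typed clone} is a set of typed operations with idempotent components
which contains all typed meets and is closed under composition and under
deleting variables on which no component depends. It is \emph{generated} by
$\cl{F}$ if its members are the compositions of members of $\cl{F}$ and typed
projections. Interpolation and $d$-locality are defined as before, where $t$ is
regarded as a function on $J\times A^n$ and is compared only with typed
operations of the same profile.

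\section{The encoding of computation} \label{sec:encoding}
Fix a machine $\M$ with $p$ registers and write $W=W(\M)$. Our signature has
unary symbols $\sS,\sT$, a binary symbol $\sE$, and, for each state $q$, a
symbol $\sC_q$ of arity $p+1$ and symbols $\sF_q,\sB_q$ of arity $p+2$. A
\emph{complete walk} of length $m\geq0$ is a sequence $z_0,\dots,z_m$ with
$\sS(z_0)$, $\sT(z_m)$, and $\sE(z_i,z_{i+1})$ for all $i<m$.

\begin{defn}
Write $\bar x=(x_0,\dots,x_p)$. The theory $\Pi$ consists of the following
rules, for all states $q$.
\begin{enumerate}[label=(H\arabic*)]
  \item $\sS(x)\to\sC_{q_0}(x,\dots,x)$.
  \item $\sC_q(\bar x)\to\sF_q(\bar x,x_0)$.
  \item $\sF_q(\bar x,z),\ \sE(z,z')\to\sF_q(\bar x,z')$.
  \item $\sF_q(\bar x,z),\ \sT(z)\to\sB_q(\bar x,x_0)$.
  \item $\sB_q(\bar x,z),\ \sE(z',z)\to\sB_q(\bar x,z')$.
  \item $\sB_q(\bar x,z),\ \sS(z),\ \sE(x_0,x_0'),\ \eta\to\sC_{q^+}(\bar x')$.
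    An instruction $(q,i,q')$ gives one such rule, with $\eta=\sE(x_i,x_i')$ and
    $q^+=q'$. An instruction $(q,i,q',q'')$ gives two, one with $\eta=\sS(x_i)$
    and $q^+=q'$, and one with $\eta=\sE(x_i',x_i)$ and $q^+=q''$. The tuple
    $\bar x'$ is $\bar x$ with $x_0$ replaced by $x_0'$ and, when $x_i'$ occurs
    in $\eta$, with $x_i$ replaced by $x_i'$.
  \item $\sC_q(\bar x),\ \sT(x_0)\to Q(\bar y)$, for $q\neq q_*$ and every
    symbol $Q$. Here $\bar y$ is a tuple of distinct new variables.
\end{enumerate}
For $X\subseteq\NN$, the theory $\Pi_X$ is $\Pi$ together with the rules
\[
  \sS(z_0),\ \sE(z_0,z_1),\ \dots,\ \sE(z_{m-1},z_m),\ \sT(z_m)\to Q(\bar y)
\]
for all $m\in X$ and all symbols $Q$. These say that a model with a complete
walk of length in $X$ is full.
\end{defn}

The atom $\sC_q(\bar x)$ represents a configuration in which $x_0$ is a clock
and $x_1,\dots,x_p$ are the registers. Rules (H2)--(H5) check that the clock
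lies on a complete walk. It is essential that this check is repeated before
\emph{every} step. A model may contain true atoms which come from no
computation, and the check limits how far the machine can run from them.

\begin{lem} \label{lem:coding}
Let $m\in\NN$.
\begin{enumerate}
  \item If $m\notin W$, then every model of $\Pi$ with a complete walk of length
    $m$ is full.
  \item If $m\in W$, then $\Pi$ has a non-full model $\mathbb{P}_m$ on
    $\{0,\dots,m\}$ whose only complete walk is $0,1,\dots,m$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\M$ has state $q$ and register values $a_1,\dots,a_p$ after $n$ steps, then
each $a_i$ is at most $n$.

\Proofitem{(1)}
Let $z_0,\dots,z_m$ be the walk. We claim that
$\sC_q(z_n,z_{a_1},\dots,z_{a_p})$ holds for each $n\leq m$. For $n=0$ this is
(H1). To pass from $n$ to $n+1$, use (H2)--(H5) to move the last argument
forward to $z_m$ and backward to $z_0$, and then apply (H6). At $n=m$ the state
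is not $q_*$, so (H7) applies.

\Proofitem{(2)}
Let $\sS=\{0\}$ and $\sT=\{m\}$, and let $\sE$ be the successor relation. For
each $n\leq m$, with $q$ and $\bar a$ as above, make $\sC_q(n,\bar a)$,
$\sF_q(n,\bar a,z)$, and $\sB_q(n,\bar a,z)$ true for all $z$. Make all other
atoms false. Rules (H1)--(H5) clearly hold. Rule (H6) holds because $\eta$ forces
the correct step of $\M$. The body of (H7) is never true, since $m\in W$.
\end{proof}

\begin{cor} \label{cor:order}
Every model of $\Pi_Y$ is a model of $\Pi_X$ if and only if
$X\cap W\subseteq Y$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:coding}(1), $\Pi_X$ and $\Pi_{X\cap W}$ have the same models.
If $m\in (X\cap W)\setminus Y$, then $\mathbb{P}_m$ is a model of $\Pi_Y$ and
not of $\Pi_X$.
\end{proof}

\section{When \texorpdfstring{$\Pi_X$}{the theory} is residually bounded}
\label{sec:bounded}
For a sparse machine, we show that $\Pi_X$ is residually bounded exactly when
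$W\setminus X$ is finite. We take the easier direction first.

\begin{thm} \label{thm:unbounded}
If $\M$ is sparse and $W\setminus X$ is infinite, then $\Pi_X$ is not residually
bounded.
\end{thm}
\begin{proof}
Suppose that $\Pi_X$ is $b$-bounded and choose $m\in W\setminus X$ with
$m\geq b$. Then $\mathbb{P}_m$ maps homomorphically to a non-full model with at
most $b$ elements, and the map identifies some $i<i'$. That model has complete
walks of length $m+k(i'-i)$ for all $k\in\NN$. By Lemma~\ref{lem:coding}(1) all
these lengths lie in $W$, which contradicts sparseness.
\end{proof}

\begin{thm} \label{thm:bounded}
If all elements of $W\setminus X$ are less than $\ell\in\NN$, then $\Pi_X$ is
$b$-bounded for some $b$ computable from $p$ and $\ell$.
\end{thm}
\begin{proof}
Let $\GG$ be a model of $\Pi_X$ in which $\gamma$ is false. Since $\GG$ is not
full, its complete walks have lengths in $W\setminus X$, and so less than
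$\ell$.

Call the atoms with symbols $\sC_q,\sF_q,\sB_q$ \emph{working atoms}, whether
they are true or false. Write $\beta\Rightarrow\beta'$ if some instance of
(H2)--(H6) has $\beta$ as the working atom of its body, has head $\beta'$, and
has all its $\sS$-, $\sT$-, and $\sE$-atoms true in $\GG$. Let $\Delta_0$ consist
of the atoms $\sC_q(\bar x)$ with $q\neq q_*$ and $x_0\in\sT$, together with
$\gamma$ if it is a working atom. Let $\Delta$ be the set of atoms from which a
(possibly empty) $\Rightarrow$-path leads to $\Delta_0$. All atoms in $\Delta_0$
are false and $\Rightarrow$ preserves truth, so all atoms in $\Delta$ are false.

\Proofitem{Step 1, paths have few stages}
Suppose that a $\Rightarrow$-path uses (H6) exactly $n\geq2$ times, moving the
clock through $z_0,\dots,z_n$. Between two consecutive uses the path must pass
through (H2)--(H5). This shows that $z_1$ is reachable from $\sS$ and that $\sT$
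is reachable from $z_{n-1}$. So $\GG$ has a complete walk of length at least
$n-2$, and $n\leq\ell+1$. Define a \emph{stage} to be one use of (H2), (H4), or
(H6), or any number of consecutive uses of (H3), or of (H5). Every
$\Rightarrow$-path then splits into at most $L=5(\ell+2)$ stages.

\Proofitem{Step 2, a partition of bounded size}
An equivalence relation \emph{saturates} a set if the set is a union of classes.
Let $\theta_0$ be the coarsest equivalence relation on $\GG$ saturating $\sS$,
$\sT$, and the singleton of each argument of $\gamma$. Let $\theta_{n+1}$ be the
coarsest refinement of $\theta_n$ saturating the images of each
$\theta_n$-class under $\sE$, $\sE^{-1}$, and their reflexive transitive closures
$\sE^*$, $(\sE^{-1})^*$. There are at most $p+6$ classes of $\theta_0$. If
$\theta_n$ has $k$ classes then $\theta_{n+1}$ has at most $k\cdot2^{4k}$. This
gives a computable bound $b$ on the number of classes of $\theta=\theta_L$.

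Call a set of atoms $\theta_n$-saturated if it is a union of \emph{boxes}
$Q(Y_1\times\dots\times Y_s)$ whose factors are saturated by $\theta_n$. The set
$\Delta_0$ is $\theta_0$-saturated. Consider the atoms which reach a given box in
a stage of a given kind. They form a box, obtained by deleting or intersecting
factors, adding $\sS$ or $\sT$ as a factor, intersecting a factor with $\sS$,
and applying one of the four relations above to some factors. Thus the atoms
which reach a $\theta_n$-saturated set in at most one stage form a
$\theta_{n+1}$-saturated set. By Step~1, $\Delta$ is $\theta$-saturated.

\Proofitem{Step 3, the quotient}
Define $\HH$ on the set of $\theta$-classes. Its relations $\sS,\sT,\sE$ are the
images of those of $\GG$. A working atom is true in $\HH$ if and only if it is
not the image of an atom in $\Delta$. The quotient map is a homomorphism, since
$\Delta$ is saturated and false in $\GG$. The image of $\gamma$ is false: either
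$\gamma\in\Delta$, or $\gamma$ is not a working atom and we use that its
arguments form singleton classes.

Take an instance in $\HH$ of one of (H1)--(H7) whose $\sS$-, $\sT$-, and
$\sE$-atoms in the body are true. It lifts to an instance in $\GG$ with the same
property, because $\sS$ and $\sT$ are saturated and no variable occurs twice
among the $\sE$-atoms of a body. For (H1), the lifted head is true in $\GG$ and
so is not in $\Delta$. For (H2)--(H6), if the lifted head is in $\Delta$ then so
is the lifted working atom of the body. For (H7), the lifted working atom of the
body is in $\Delta_0$. Hence $\HH$ is a model of $\Pi$.

It remains to exclude complete walks in $\HH$ with length in $X$. The sets
$Y_n=\sE^n(\sS)$ for $n\leq\ell$ and $Y=\sE^*(Y_\ell)$, computed in $\GG$, are
saturated by $\theta$. By induction, a walk of length $n$ from $\sS$ in $\HH$
ends in a class contained in $Y_n$ if $n\leq\ell$, and in $Y$ if $n\geq\ell$.
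Since $Y\cap\sT=\emptyset$, each complete walk in $\HH$ has the length of a
complete walk in $\GG$. That length is not in $X$.
\end{proof}

\section{From theories to typed clones} \label{sec:typed}
In this section $\sigma$ is any finite relational signature and $\Pi$ is any
theory in it. Let $r$ be the largest arity in $\sigma$. We use the tracks
$J=[r]$ and the types $\cl{T}=\sigma\cup\{\se\}$. Variables of type $\se$ will
name elements of a structure, and variables of type $Q\in\sigma$ will name its
true atoms.

\begin{defn} \label{defn:diagram}
A \emph{diagram} is a typed operation $t$ with output type $P\in\sigma$ whose
components are tests, given by $(V,\sim_j,o_j)$ with $V$ independent of $j$, such
that every $\sim_j$-class contains a variable of type $\se$.

Let $V_\se$ be the set of variables in $V$ of type $\se$, and let $\approx$ be
the equivalence relation on $V_\se$ generated by the restrictions of all the
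$\sim_j$. For $v\in V$, let $v^j$ be the $\approx$-class containing the members
of $V_\se$ which are $\sim_j$-related to $v$. The \emph{atom of} a variable
$v\in V$ of type $Q\in\sigma$ is $Q(v^1,\dots,v^s)$, where $s$ is the arity of
$Q$. The structure $\GG_t$ has universe $V_\se/{\approx}$, and its true atoms are
the atoms of these variables. The \emph{goal} of $t$ is the atom
$\gamma_t=P((o_1)^1,\dots,(o_s)^s)$, where $s$ is now the arity of $P$.

Let $\cl{D}(\Pi)$ consist of the typed meets and the diagrams $t$ for which
$\gamma_t$ is true in $\Pi(\GG_t)$.
\end{defn}

For each structure $\GG$ and atom $\gamma$ over it there is a \emph{canonical
diagram} $t$ with $\GG_t=\GG$ and $\gamma_t=\gamma$. To construct it, pad each
atom to length $r$ by repeating its last argument. Take a variable of type $\se$
for each element and a variable of type $Q$ for each true $Q$-atom. Let $\sim_j$
be generated by relating each true atom to its $j$-th argument, and let $o_j$ be
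the $j$-th argument of $\gamma$.

\begin{lem}
$\cl{D}(\Pi)$ is a typed clone.
\end{lem}
\begin{proof}
Only closure under composition needs proof. Let $h=t(t^1,\dots,t^m)$ with
$t,t^a\in\cl{D}(\Pi)$, where we may assume that $t$ depends on all its variables.
Let $t^a_j$ be given by $(V^a,\sim^a_j,o^a_j)$. Then $h_j$ is a test on
$\bigcup_a V^a$. Its equivalence relation is generated by the $\sim_j^a$ and the
pairs $(o_j^a,o_j^{a'})$ with $a\sim_j a'$ in $t$, and its output variable is
$o_j^a$ for $a=o_j$.

If $t$ and all $t^a$ are meets, then so is $h$. Otherwise $h$ is a diagram; note
that a position of type $\se$ can only be filled by a meet of variables of type
$\se$. For each $t^a$ which is a diagram, inclusion of variables induces a
homomorphism $\GG_{t^a}\to\GG_h$, so the image of $\gamma_{t^a}$ is true in
$\Pi(\GG_h)$. If $t$ is a meet, this image is $\gamma_h$ and we are done.

If $t$ is a diagram, send each position $a$ of type $\se$ to the element of
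$\GG_h$ containing $V^a$. This induces a map from $\GG_t$ to $\GG_h$ which takes
$\gamma_t$ to $\gamma_h$. It takes the atom of a position $a$ to the atom of a
variable in $V^a$ if $t^a$ is a meet, and to the image of $\gamma_{t^a}$
otherwise. It is therefore a homomorphism into $\Pi(\GG_h)$, and $\gamma_h$ is
true there.
\end{proof}

\begin{thm} \label{thm:typed}
The following hold.
\begin{enumerate}
  \item $\cl{D}(\Pi)\subseteq\cl{D}(\Pi')$ if and only if every model of $\Pi'$
    is a model of $\Pi$. The map $\Pi\mapsto\cl{D}(\Pi)$ preserves unions of
    chains.
  \item If $\Pi$ is finite, then $\cl{D}(\Pi)$ has a finite generating set
    computable from $\Pi$.
  \item If $\Pi$ is $b$-bounded, then $\cl{D}(\Pi)$ is $(2|A|+rb)$-local.
  \item If $\cl{D}(\Pi)$ is $d$-local, then $\Pi$ is $|A|^d$-bounded.
\end{enumerate}
\end{thm}
\begin{proof}
\Proofitem{(1)}
Canonical diagrams show that the inclusion holds exactly when each atom true in
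$\Pi(\GG)$ is true in $\Pi'(\GG)$, for all $\GG$. This is equivalent to the
condition on models. The second statement holds because each atom of $\Pi(\GG)$
is derived using finitely many rules.

\Proofitem{(2)}
Choose $n_0\geq2r+2$ such that, in each rule, the number of variables plus the
number of body atoms is at most $n_0$. Let $\cl{D}_0$ be the set of compositions
of typed projections and members of $\cl{D}(\Pi)$ of arity at most $n_0$. It
contains the typed meets. Fix a diagram $t\in\cl{D}(\Pi)$. For $Q\in\sigma$ and
$\bar u\in V_\se^r$, let $[Q,\bar u]$ be the diagram obtained from $t$ by changing
the output type to $Q$ and each $o_j$ to $u_j$.

We use small diagrams which contain a variable $y$ of type $Q$ and variables
$u_1,\dots,u_r$ of type $\se$, with $y\sim_j u_j$ for all $j$. In each of them
the goal is the atom of $y$, so all of them belong to $\cl{D}_0$.

First, let $v\in V$ have type $Q$, with $v\sim_j u_j$ in $t$ for all $j$. We
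claim that $[Q,\bar u]\in\cl{D}_0$. Consider the small diagrams with outputs
$\bar u$ and with one of the following additions:
\begin{itemize}
  \item variables $a,a'$ of type $\se$, with $a\sim_i a'$ for one track $i$;
  \item a variable $y'$ with type in $\sigma$ and variables $w_1,\dots,w_r$ of
    type $\se$, with $y'\sim_j w_j$ for all $j$.
\end{itemize}
Start with the projection onto $v$, and repeatedly substitute the current
operation for $y$ in one of these diagrams. In this way we impose, one at a
time, all the conditions which define $V$ and the relations $\sim_j$ of $t$. The
result is $[Q,\bar u]$.

Next, suppose that $[Q,\bar u]\in\cl{D}_0$ and that $\bar u'$ differs from
$\bar u$ only in position $j$. Assume that either $j$ exceeds the arity of $Q$,
or $u_j\sim_i u_j'$ in $t$ for some $i$. Take the small diagram with one further
variable $u_j'$ and outputs $\bar u'$, adding the relation $u_j\sim_i u_j'$ in
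the second case. Substituting $[Q,\bar u]$ for $y$ gives
$[Q,\bar u']\in\cl{D}_0$. It follows that whether $[Q,\bar u]\in\cl{D}_0$ depends
only on the goal of $[Q,\bar u]$. Call that atom \emph{generated} if so.

We have shown that the true atoms of $\GG_t$ are generated. Given a rule, view
its body as a structure on all the variables of the rule, and take the canonical
diagram whose goal is the head. This diagram is in $\cl{D}_0$. For an instance
of the rule with generated body atoms, substitute representatives in $V_\se$ for
the elements and the corresponding $[Q,\bar u]$ for the body atoms. Since the
body is non-empty, the result is a diagram $[Q',\bar u']$ whose goal is the head.
So all true atoms of $\Pi(\GG_t)$ are generated, and $t\in\cl{D}_0$.

\Proofitem{(3)}
The typed meets are $|A|$-local. Indeed, Lemma~\ref{lem:tests} applies on each
track, and interpolation at the pairs $(j,\bot_v)$ shows that the essential
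variables are the same on all tracks and have the output type. It therefore
suffices to show that the set of diagrams in $\cl{D}(\Pi)$ is $(|A|+rb)$-local.

Let $t$ be $(|A|+rb)$-interpolable in this set. As above, the $t_j$ are tests
with a common $V$. Suppose that a $\sim_j$-class $Y$ has no variable of type
$\se$, and let $v\in Y$. A diagram which is $\bot$ at $(j,\bot_v)$ is also $\bot$
at $(j,\one_Y)$, whereas $t_j(\one_Y)\neq\bot$. This is a contradiction, so $t$
is a diagram.

Suppose that $\gamma_t$ is false in $\Pi(\GG_t)$. Choose a homomorphism
$h\colon\GG_t\to\HH$ to a model with at most $b$ elements in which $h(\gamma_t)$
is false. For each track $j$ and element $c$ of $\HH$, define a point by
\[
  x_{j,c}(v)=\begin{cases}
    \bot & \text{if } v\notin V,\\
    1 & \text{if } v\in V \text{ and } h(v^j)=c,\\
    0 & \text{otherwise}.
  \end{cases}
\]
Then $t_j(x_{j,c})=x_{j,c}(o_j)\neq\bot$. Let $t'\in\cl{D}(\Pi)$ be a diagram,
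given by $(V',\sim_j',o_j')$, which agrees with $t$ at all pairs $(j,x_{j,c})$.
Agreement forces $V'\subseteq V$. It also forces $h(u^j)=h(v^j)$ whenever
$u\sim_j'v$, and $h((o_j')^j)=h((o_j)^j)$, where the superscripts refer to $t$.
Consequently $u\mapsto h(u^1)$, for $u\in V'_\se$, induces a homomorphism
$\GG_{t'}\to\HH$ taking $\gamma_{t'}$ to $h(\gamma_t)$. This is impossible, since
$\gamma_{t'}$ is true in $\Pi(\GG_{t'})$.

\Proofitem{(4)}
Let $\gamma$ be false in a model $\GG$, and let $t$ be the canonical diagram.
Since $t\notin\cl{D}(\Pi)$, there is a set $U$ of at most $d$ pairs $(j,x)$ on
which no member of $\cl{D}(\Pi)$ agrees with $t$. Call elements $u,u'$ equivalent
if $x(u)=x(u')$ for all $(j,x)\in U$, and obtain $t'$ from $t$ by adding all
equivalent pairs to every $\sim_j$. Then $t'$ agrees with $t$ on $U$, so
$t'\notin\cl{D}(\Pi)$. Now $\GG_{t'}$ is a quotient of $\GG$ with at most $|A|^d$
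elements, and the image $\gamma_{t'}$ of $\gamma$ is false in $\Pi(\GG_{t'})$.
\end{proof}

\section{From typed clones to clones --- tools} \label{sec:tools}
Let $\cl{T}$ and $J$ be arbitrary. We must remove the types and tracks without
enlarging $A$. We do so by giving each operation extra arguments which spell out
an \emph{address}. At some addresses the operation computes on a track, at
others it checks the types of its arguments, and at the rest it is constant.

Let $\kappa=|\cl{T}|+|J|+|A|+1$ and $K=\{1,\dots,\kappa\}$. The set of
\emph{addresses} is the disjoint union $\Omega=K\sqcup J\sqcup A$. Start with the
following $2\kappa$ subsets of $K$:
\[
  \{k\}\quad(k\leq\kappa),\qquad \{k,k+1\}\quad(k<\kappa),\qquad \{1,2,3\}.
\]
Add each address in $J\sqcup(A\setminus\{\bot\})$ to one of the two-element sets,
using different sets for different addresses. Call the resulting subsets of
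$\Omega$ the \emph{control sets}, and let $\cl{Z}$ be the family of them. For an
address $s\neq\bot$, let $\omega_s\in\{0,1\}^{\cl{Z}}$ record which control sets
contain $s$, and put $\omega_\bot=(\bot,\dots,\bot)$. These vectors are distinct.
Define $\delta\colon A^{\cl{Z}}\to\Omega$ by $\delta(\omega_s)=s$, with
$\delta(z)=\bot$ for all other $z$.

A \emph{label} is a control set or a type. Each label $\lambda$ has a \emph{tag}
$\tau_\lambda\in\{0,1\}^K$. The tag of a control set $Z$ is the indicator of
$Z\cap K$. The tags of the types are the indicators of distinct four-element
subsets of $K$. Distinct labels thus have distinct tags.

\begin{defn} \label{defn:frame}
A \emph{frame} in $A^n$ is a family $\phi=(\phi_k)_{k\in K}$ of points such that
each column $(\phi_k(v))_{k\in K}$ is a tag or contains $\bot$. If the column is
$\tau_\lambda$, we say that $v$ \emph{has label} $\lambda$ in $\phi$. For
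$j\in J$, a \emph{$j$-point} of $\phi$ is any $x\in A^n$ such that
$x(v)=\omega_j(Z)$ whenever $v$ has a control set $Z$ as its label. The frame is
\emph{live} for a map $f$ if $f(\phi_k)\neq\bot$ for all $k$.

An \emph{address function} is a map $\alpha\colon A^n\to\Omega$ such that, for
every frame $\phi$ live for $\alpha$, we have $\alpha(\phi_k)=k$ for all $k\in K$
and $\alpha(x)=j$ for all $j$-points $x$ of $\phi$. The \emph{bits} of $\alpha$
are the operations $x\mapsto\omega_{\alpha(x)}(Z)$, for $Z\in\cl{Z}$.
\end{defn}

A map $g\colon A^n\to A^m$ \emph{respects frames} if, for every frame $\phi$, the
image $g(\phi)$ is a frame and $g$ takes $j$-points of $\phi$ to $j$-points of
$g(\phi)$. In that case $\alpha\circ g$ is an address function whenever $\alpha$
is. In particular, we may permute, identify, and add variables in an address
function.

\begin{lem} \label{lem:delta}
The map $\delta$ is an address function.
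\end{lem}
\begin{proof}
Let $\phi$ be live for $\delta$, say $\phi_k=\omega_{g(k)}$ with $g(k)\neq\bot$.
No column contains $\bot$, so for each control set $Z$ the indicator of
$g^{-1}(Z)$ is a tag. Tags are non-zero, so the singleton control sets show that
$g$ takes every value in $K$. Hence $g$ is a permutation of $K$. Comparing sizes,
we see that $g^{-1}$ permutes the sets $\{k,k+1\}$ and fixes the set $\{1,2,3\}$.
As $\kappa>3$, it is the identity. Thus the variable $Z$ has label $Z$ in $\phi$,
and the only $j$-point is $\omega_j$.
\end{proof}

Put $N=\kappa^2+1$, and let $\cl{B}$ be the finite set of bits of address
functions of arity at most $|A|^N$.

\begin{prop} \label{prop:bits}
The bits of every address function belong to $\Clo(\cl{B})$.
\end{prop}
\begin{proof}
Define $\nu\colon\Omega^N\to\Omega$ as follows. Put $\nu(s_1,\dots,s_N)=s$ if at
most one $s_i$ differs from $s$, or if $s\in J$ and at most $\kappa$ of the $s_i$
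differ from $s$. If there is no such $s$, the value is $\bot$. Since $N>2\kappa$,
this is a well-defined near unanimity operation.

We claim that if $\alpha_1,\dots,\alpha_N$ are address functions then so is
$\alpha=\nu(\alpha_1,\dots,\alpha_N)$. Let $\phi$ be live for $\alpha$. At each
$\phi_k$ at most $\kappa$ of the $\alpha_i$ differ from $\alpha$. As
$N>\kappa^2$, some $\alpha_i$ agrees with $\alpha$ at all the $\phi_k$. Therefore
$\alpha(\phi_k)=k$ for all $k$. Since $k\notin J$, at most \emph{one} $\alpha_i$
differs from $\alpha$ at each $\phi_k$. So $\phi$ is live for all but at most
$\kappa$ of the $\alpha_i$, and $\alpha(x)=j$ at each $j$-point $x$. This proves
the claim.

Call an address function \emph{good} if its bits are in $\Clo(\cl{B})$. By the
claim and Lemma~\ref{lem:delta}, $\nu(\delta(z^1),\dots,\delta(z^N))$ is an
address function. Its arity is $2\kappa N\leq|A|^N$, so it is good. Substituting
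bits for the $z^i$ shows that good address functions are closed under $\nu$.

Now let $\alpha$ be any $n$-ary address function. We prove by induction on $|U|$
that $\alpha$ agrees with a good address function on each $U\subseteq A^n$. If
$|U|<N$, identify the variables of $\alpha$ which agree at all points of $U$. At
most $|A|^{N-1}$ variables remain, so the result is good. If $|U|\geq N$, choose
distinct $u_1,\dots,u_N\in U$ and good $\alpha_i$ agreeing with $\alpha$ on
$U\setminus\{u_i\}$. Then $\nu(\alpha_1,\dots,\alpha_N)$ agrees with $\alpha$ on
$U$. Taking $U=A^n$ finishes the proof.
\end{proof}

It is convenient to treat a control set $Z$ as a typed operation with no
variables, with output label $Z$, and with value $\omega_j(Z)$ on track $j$. We
call this a \emph{control constant}.

\begin{defn} \label{defn:realize}
Let $t$ be a typed operation or control constant with profile
$(P_1,\dots,P_m;P)$. An operation $f\colon A^n\to A$ \emph{realizes} $t$ on the
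variables $v_1,\dots,v_m\in[n]$ (repetitions allowed) if
\begin{enumerate}[label=(R\arabic*)]
  \item $\supp f$ is contained in the support of an address function, and
  \item for every frame $\phi$ live for $f$, each $v_i$ has label $P_i$ in
    $\phi$, the column $(f(\phi_k))_{k\in K}$ is $\tau_P$, and
    $f(x)=t_j(x(v_1),\dots,x(v_m))$ for every $j$-point $x$ of $\phi$.
\end{enumerate}
The \emph{lift} of $t$ is the operation on $A^{\cl{Z}}\times A^m$ given by
\[
  \widehat t(z,y)=\begin{cases}
    t_j(y) & \text{if } \delta(z)=j\in J,\\
    \tau_P(k) & \text{if } \delta(z)=k\in K \text{ and } y(i)=\tau_{P_i}(k)
      \text{ for all } i,\\
    a & \text{if } \delta(z)=a\in A,\\
    \bot & \text{otherwise}.
  \end{cases}
\]
\end{defn}

By Lemma~\ref{lem:delta}, $\widehat t$ realizes $t$ on its last $m$ variables.
Each bit of an address function realizes a control constant. The next lemma
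shows both that (R1) is a local condition and that lifts and bits generate all
realizations.

\begin{lem} \label{lem:normal}
Suppose that every subset of $\supp f$ with at most $\kappa^2$ points lies in the
support of an address function. Then $f$ satisfies \textup{(R1)}. If $f$ also
satisfies \textup{(R2)} for $t$, then $f\in\Clo(\cl{B}\cup\{\widehat t\,\})$.
\end{lem}
\begin{proof}
For each frame $\psi$ live for $f$, put $\beta(\psi_k)=k$, and put $\beta(x)=j$
at the $j$-points of $\psi$. At all remaining points put
$\beta(x)=f(x)\in A\subseteq\Omega$. Any two frames live for $f$ are live for a
common address function, so $\beta$ is well defined. Clearly
$\supp f\subseteq\supp\beta$.

Let $\phi$ be live for $\beta$. For each $k$, either $f(\phi_k)\neq\bot$, or
$\phi_k$ is a $j$-point, for some $j\in J$, of a frame $\psi^k$ live for $f$.
Choose an address function $\alpha$ whose support contains $\phi_k$ for each $k$
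of the first kind and the $\kappa$ members of $\psi^k$ for each other $k$. Then
$\phi$ is live for $\alpha$, so $\alpha(\phi_k)=k\notin J$ for all $k$. This rules
out the second alternative. Hence $\phi$ is live for $f$, and $\beta$ has the
required values on $\phi$ and its $j$-points. Thus $\beta$ is an address
function.

If (R2) holds, then the definitions of $\beta$ and $\widehat t$ give
\[
  f(x)=\widehat t\big(\omega_{\beta(x)},x(v_1),\dots,x(v_m)\big)
  \qquad\text{for all } x\in A^n,
\]
and Proposition~\ref{prop:bits} applies.
\end{proof}

\section{From typed clones to clones --- simulation} \label{sec:simulation}
\begin{defn}
Let $\cl{D}$ be a typed clone. A \emph{realizer} is an operation on $A$ which
realizes a member of $\cl{D}$ or a control constant. Let $\cl{D}^*$ be the set of
all meets and all realizers.
\end{defn}

\begin{lem}
$\cl{D}^*$ is a clone.
\end{lem}
\begin{proof}
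A frame is live for a meet exactly when all essential variables of the meet have
the same label. The meet then outputs the tag of that label, and on the
$j$-points it acts as the corresponding typed meet or control constant. Together
with (R2), this shows that any tuple $g=(g_1,\dots,g_m)$ of $n$-ary members of
$\cl{D}^*$ respects frames.

Let $f\in\cl{D}^*$ be $m$-ary and put $h=f\circ g$. If $f$ is a meet, we may
assume that it depends on all its variables. If $f$ and all $g_i$ are meets then
so is $h$, so assume otherwise. For each realizer among these operations, fix
what it realizes and on which variables.

We first check (R1). If $f$ is a realizer with $\supp f\subseteq\supp\alpha$, then
$\supp h\subseteq\supp(\alpha\circ g)$. If $f$ is a meet, then
$\supp h\subseteq\supp g_i$ for a realizer $g_i$.

If no frame is live for $h$ then (R2) is vacuous. Otherwise let $\phi$ be live
for $h$, so that $g(\phi)$ is live for $f$. The conclusion of (R2) holds for $f$
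on $g(\phi)$, with some $t$ and $v_1,\dots,v_l$ which do not depend on $\phi$.
This is clear if $f$ is a realizer. If $f$ is a meet, then all the $g_i$ output
the same tag on $\phi$, namely that of the output label $P$ of a realizer among
them. We then take $t$ to be the typed meet or control constant with output
label $P$.

If $t$ is a control constant, then $h$ realizes it. Otherwise let
$P_1,\dots,P_l$ be the input types of $t$, so that $g_{v_i}$ outputs $\tau_{P_i}$
on $\phi$. If $g_{v_i}$ is a realizer, let $t^i$ be the typed operation it
realizes. If it is a meet, let $t^i$ be the typed meet of type $P_i$ in its
essential variables. None of these choices depends on $\phi$. Hence $h$ realizes
$t(t^1,\dots,t^l)\in\cl{D}$ on the concatenation of the lists of variables.
\end{proof}

\begin{thm}[The Simulation Theorem] \label{thm:simulation}
Let $\cl{D}$ be a typed clone.
\begin{enumerate}
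  \item A typed operation $t$ is in $\cl{D}$ if and only if
    $\widehat t\in\cl{D}^*$. The map $\cl{D}\mapsto\cl{D}^*$ is an order
    embedding which preserves unions of chains.
  \item If $\cl{F}$ generates $\cl{D}$, then $\cl{D}^*$ is generated by $\wedge$,
    $\cl{B}$, and the lifts of the control constants, the unary typed
    projections, and the members of $\cl{F}$.
  \item If $\deg(\cl{D}^*)\leq d$, then $\cl{D}$ is $d$-local.
  \item If $\cl{D}$ is $d$-local, then $\deg(\cl{D}^*)\leq|A|+\kappa^2+d$.
\end{enumerate}
\end{thm}
\begin{proof}
\Proofitem{(1)}
If $t\in\cl{D}$ then $\widehat t$ is a realizer. Conversely, suppose that
$\widehat t\in\cl{D}^*$, where $t$ has profile $(P_1,\dots,P_m;P)$. The frame
$\phi_k=(\omega_k,\tau_{P_1}(k),\dots,\tau_{P_m}(k))$ is live for $\widehat t$,
with output $\tau_P$, and its $j$-points are the points $(\omega_j,y)$. Whether
$\widehat t$ is a meet or a realizer, it acts on these points as a member of
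$\cl{D}$ with the profile of $t$. That member is $t$. The second statement follows
from this and the definition of $\cl{D}^*$.

\Proofitem{(2)}
The listed operations lie in $\cl{D}^*$. By Lemma~\ref{lem:normal}, it suffices to
generate $\widehat t$ for each $t\in\cl{D}$. The lift of a typed projection
realizes a unary typed projection, so Lemma~\ref{lem:normal} handles this case. If
$t=u(t^1,\dots,t^l)$, then a check of each kind of address gives
\[
  \widehat t(z,y)=\widehat u\big(z,\widehat{t^1}(z,y),\dots,\widehat{t^l}(z,y)\big).
\]
The result follows by induction.

\Proofitem{(3)}
The lifts of two typed operations with the same profile agree at all points other
than the $(\omega_j,y)$. So if $t$ is $d$-interpolable in $\cl{D}$, then
$\widehat t$ is $d$-interpolable in $\cl{D}^*$. Now apply (1).

\Proofitem{(4)}
By Lemma~\ref{lem:tests}, it suffices to show that the set of realizers is
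$(\kappa^2+d)$-local. Let $f$ be $(\kappa^2+d)$-interpolable by realizers. It
satisfies (R1) by Lemma~\ref{lem:normal}, so we may assume that some frame $\phi$
is live for $f$. Below, interpolating at a frame means interpolating at its
$\kappa$ members. We never use more than $\max(\kappa+d,2\kappa+2)$ points.

Interpolating at two live frames shows that $f$ outputs the same tag $\tau_P$ on
all live frames. If $P$ is a control set, interpolating at a live frame and one of
its $j$-points shows that $f$ realizes that control constant.

Suppose that $P$ is a type. Let $V$ be the set of variables whose label in $\phi$
is a type; interpolation at $\phi$ shows that $V\neq\emptyset$. For $y\in A^V$,
let $y^{(j)}$ be the $j$-point of $\phi$ which extends $y$ and is $\bot$ at the
variables without a label. Define a typed operation $t$ by
\[
  t_j(y)=f(y^{(j)}),
\]
with input types read from $\phi$ and output type $P$. A realizer which agrees with
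$f$ at $\phi$ realizes a member of $\cl{D}$ on variables in $V$. Interpolating at
$\phi$ and $d$ points $y^{(j)}$ therefore shows that $t$ is $d$-interpolable in
$\cl{D}$. Hence $t\in\cl{D}$.

Let $\psi$ be any frame live for $f$. Suppose that $t_j$ depends on $v$, as
witnessed by $y_1,y_2\in A^V$ differing only at $v$. A realizer which agrees with
$f$ at $\phi$, $\psi$, $y_1^{(j)}$, and $y_2^{(j)}$ must have $v$ in its list of
variables. By (R2), $v$ has the same label in $\psi$ as in $\phi$.

Finally, let $x$ be a $j$-point of $\psi$ and let $y$ be its restriction to $V$. A
realizer which agrees with $f$ at $\phi$, $\psi$, $x$, and $y^{(j)}$ has the same
value at $x$ and $y^{(j)}$, by (R2). So $f(x)=t_j(y)$. Thus $f$ realizes the member
of $\cl{D}$ obtained by deleting the inessential variables of $t$.
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}
We now assemble the three constructions. For a machine $\M$ and a set
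$X\subseteq\NN$, define the clone
\[
  \cl{C}_X=\cl{D}(\Pi_X)^*
\]
on $A$. It contains the semilattice operation $\wedge$.

\begin{thm} \label{thm:family}
Let $\M$ be sparse and let $W=W(\M)$.
\begin{enumerate}
  \item $\cl{C}_X\subseteq\cl{C}_Y$ if and only if $X\cap W\subseteq Y$.
  \item $\cl{C}_X$ is finitely generated if and only if $W\cap X$ is finite.
  \item $\cl{C}_X$ has finite degree if and only if $W\setminus X$ is finite.
  \item From $\M$ one can compute finite sets $\cl{F}_\M$ and $\cl{R}_\M$ with
    $\Clo(\cl{F}_\M)=\cl{C}_\emptyset$ and $\Pol(\cl{R}_\M)=\cl{C}_\NN$.
\end{enumerate}
\end{thm}
\begin{proof}
\Proofitem{(1)}
Combine Corollary~\ref{cor:order} with item (1) of Theorems~\ref{thm:typed}
and~\ref{thm:simulation}.

\Proofitem{(2)}
If $W\cap X$ is finite then so is $\Pi_{W\cap X}$, and item (2) of those two
theorems applies to $\cl{C}_X=\cl{C}_{W\cap X}$. Otherwise $\cl{C}_X$ is the union
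of the chain of clones $\cl{C}_{X\cap\{0,\dots,n\}}$, each of which is a proper
subclone by (1).

\Proofitem{(3)}
By items (3) and (4) of the same two theorems, $\cl{C}_X$ has finite degree if and
only if $\Pi_X$ is residually bounded. Apply Theorems~\ref{thm:unbounded}
and~\ref{thm:bounded}.

\Proofitem{(4)}
The generating set in (2) is computable when $X=\emptyset$. When $X=\NN$, we can
take $\ell=0$ in Theorem~\ref{thm:bounded} and so compute a bound $d$ on
$\deg(\cl{C}_\NN)$.

Membership in $\cl{C}_\NN$ is also decidable, uniformly in $\M$. Indeed,
$\Pi_\NN(\GG)$ equals $\Pi(\GG)$ if the latter has no complete walk and is full
otherwise, so membership in $\cl{D}(\Pi_\NN)$ is decidable. Conditions (R1) and
(R2) can be tested by finite search, because repeated variables among the $v_i$
may be identified when there is a live frame.

A $d$-ary relation has at most $|A|^d$ tuples, so it is invariant under
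$\cl{C}_\NN$ exactly when the members of arity $|A|^d$ preserve it. We can
therefore compute the set $\cl{R}_\M$ of all $d$-ary invariant relations.
\end{proof}

\begin{thm} \label{thm:main}
Let $A$ be any fixed finite set with at least three elements.
\begin{enumerate}
  \item The Finite Degree Problem on $A$ is $\Sigma_2$-complete.
  \item The Finite Generation Problem on $A$ is $\Sigma_2$-complete.
  \item The Equality Problem on $A$ is $\Pi_1$-complete.
\end{enumerate}
All three statements remain true for clones containing a semilattice operation.
\end{thm}
\begin{proof}
For a given operation $f$, membership in $\Clo(\cl{F})$, membership in
$\Pol(\cl{R})$, and $d$-interpolability in $\Clo(\cl{F})$ are decidable. Equality
is therefore a $\Pi_1$ condition. Finite degree says that for some $d$, every
$d$-interpolable operation is in $\Clo(\cl{F})$. Finite generation says that for
some $\cl{F}$ we have $\Clo(\cl{F})=\Pol(\cl{R})$. Both are $\Sigma_2$ conditions.

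For sparse $\M$, Theorem~\ref{thm:family} shows that the following are equivalent:
$W(\M)$ is finite, $\Clo(\cl{F}_\M)$ has finite degree, and $\Pol(\cl{R}_\M)$ is
finitely generated. It also shows that $\Clo(\cl{F}_\M)=\Pol(\cl{R}_\M)$ if and
only if $W(\M)$ is empty. Hardness now follows from Lemma~\ref{lem:machines}.
\end{proof}

One more element is enough to make the clones idempotent. The selector $s$ below
plays a role similar to that of the operation $P$ in~\cite{Moore}.

\begin{cor} \label{cor:idempotent}
On every fixed finite set with at least four elements, Theorem~\ref{thm:main} holds
for idempotent clones containing a semilattice operation, even when $\cl{F}$
consists of a single operation.
\end{cor}
\begin{proof}
Let $\cl{C}$ be a clone on $A$ containing $\wedge$, and add a new element $*$ to
$A$. Partition $(A\cup\{*\})^n$ into \emph{blocks} according to the set $Y$ of
variables with value $*$, and identify each block with $A^{[n]\setminus Y}$. Let
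$\cl{C}^+$ consist of the operations $f$ such that $f(*,\dots,*)=*$, the
restriction of $f$ to $A^n$ is a meet, and the restriction of $f$ to each other
block is the constant $*$ or a member of $\cl{C}$. Composing block by block shows
that $\cl{C}^+$ is an idempotent clone. It contains the semilattice operation which
extends $\wedge$ with $*$ absorbing. It also contains, for $g\in\cl{C}$, the
operations
\[
  s(u,x,y)=\begin{cases} x & \text{if } u=*,\\ y & \text{otherwise},\end{cases}
  \qquad
  g^+(u,\bar x)=\begin{cases}
    g(\bar x) & \text{if } u=* \text{ and } \bar x\in A^n,\\
    u & \text{otherwise}.\end{cases}
\]

We have $g\in\cl{C}$ if and only if $g^+\in\cl{C}^+$. So $\cl{C}\mapsto\cl{C}^+$ is
an order embedding, and it clearly preserves unions of chains. If $\cl{F}$
generates $\cl{C}$, then on each block a member of $\cl{C}^+$ agrees with a term in
$\wedge$ and the $g^+$ for $g\in\cl{F}$. Nested uses of $s$ combine these terms into
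one, so these operations and $s$ generate $\cl{C}^+$. If $g$ is $d$-interpolable in
$\cl{C}$, then $g^+$ is $d$-interpolable in $\cl{C}^+$. Since membership in
$\cl{C}^+$ is tested one block at a time, we obtain
\[
  \deg(\cl{C})\leq\deg(\cl{C}^+)\leq\deg(\cl{C})+|A|.
\]
Hence Theorem~\ref{thm:family} and its proof carry over to the clones
$\cl{C}_X^+$.

Finally, two idempotent operations $f$ and $g$ can both be recovered from
$f(g(\bar x_1),\dots,g(\bar x_m))$ by identifying variables. A finite generating
set can therefore be replaced by one operation.
\end{proof}

We note two further consequences.
\begin{itemize}
  \item On three elements there is no computable bound, in terms of $\cl{F}$, on
    the degree of $\Clo(\cl{F})$ when it is finite. Likewise there is no computable
    bound, in terms of $\cl{R}$, on the arity needed to generate a finitely
    generated $\Pol(\cl{R})$. Either bound would put the corresponding problem in
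    $\Pi_1$.

  \item The algebras of~\cite{Moore} have a fixed signature and a growing domain.
    In that setting the Finite Degree Problem is $\Sigma_2$-complete for one binary
    and one unary operation, by the standard matrix power construction. Given
    $\cl{F}=\{f_1,\dots,f_m\}$, choose $k$ larger than $m$ and all the arities,
    regard each $f_i$ as $k$-ary, and equip $A^k$ with
    \[
      x\cdot y=(x_2,\dots,x_k,y_1),\qquad
      u(x)=(f_1(x),\dots,f_m(x),x_{m+1},\dots,x_k).
    \]
    Since $x\cdot x$ is the cyclic shift, terms can replace any coordinate of $x$ by
    any coordinate of $y$. The term operations are thus exactly the maps whose $k$
    coordinates lie in $\Clo(\cl{F})$. Interpolation can be done in each coordinate
    separately, so the degree is unchanged.
\end{itemize}

Corollary~\ref{cor:idempotent} leaves one domain size undecided.

\begin{prob}
Is the Finite Degree Problem decidable for idempotent algebras with exactly three
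elements?
\end{prob}

Our arguments interpolate operations defined on all of $A^n$, whereas natural
duality concerns maps defined on solution sets of equations. They do not settle the
last problem listed in~\cite{Moore}.

\begin{prob}
Is dualizability of finite algebras decidable?
\end{prob}

\begin{thebibliography}{99}
\bibitem{AMM} E.~Aichinger, P.~Mayr, and R.~McKenzie, \emph{On the number of finite
algebraic structures}, J. Eur. Math. Soc. \textbf{16} (2014), 1673--1686.

\bibitem{BakerPixley} K.~A. Baker and A.~F. Pixley, \emph{Polynomial interpolation
and the Chinese remainder theorem for algebraic systems}, Math. Z. \textbf{143}
(1975), 165--174.

\bibitem{Barto} L.~Barto, \emph{Finitely related algebras in congruence modular
varieties have few subpowers}, J. Eur. Math. Soc. \textbf{20} (2018), 1439--1471.

\bibitem{Brady} Z.~Brady, \emph{Notes on CSPs and polymorphisms}, arXiv:2210.07383.

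\bibitem{FischerLadner} M.~J. Fischer and R.~E. Ladner, \emph{Propositional dynamic
logic of regular programs}, J. Comput. System Sci. \textbf{18} (1979), 194--211.

\bibitem{GMSV} H.~Gaifman, H.~Mairson, Y.~Sagiv, and M.~Y. Vardi, \emph{Undecidable
optimization problems for database logic programs}, J. ACM \textbf{40} (1993),
683--713.

\bibitem{KazdaZhuk} A.~Kazda and D.~Zhuk, \emph{Existence of cube terms in finite
algebras}, Algebra Universalis \textbf{82} (2021).

\bibitem{McKenzie} R.~McKenzie, \emph{The residual bound of a finite algebra is not
computable}, Internat. J. Algebra Comput. \textbf{6} (1996), 29--48.

\bibitem{McKenzieProblems} R.~McKenzie, list of problems, Joint Mathematics
Meetings, 2020, Problem~4,
\url{https://math.colorado.edu/~mayr/JMM2020/McKenzie.pdf}.

\bibitem{Minsky} M.~L. Minsky, \emph{Computation: finite and infinite machines},
Prentice-Hall, 1967.

\bibitem{Moore} M.~Moore, \emph{Finite degree clones are undecidable},
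arXiv:1811.05056.

\bibitem{Post} E.~L. Post, \emph{The two-valued iterative systems of mathematical
logic}, Annals of Mathematics Studies, no.~5, Princeton University Press, 1941.

\bibitem{Rydval} J.~Rydval, \emph{Finitely bounded homogeneity turned inside-out},
arXiv:2108.00452.

\bibitem{Soare} R.~I. Soare, \emph{Recursively enumerable sets and degrees},
Springer-Verlag, 1987.
\end{thebibliography}
\end{document}
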